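\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cgamma}{\gamma^{\mathrm{con}}}
\newcommand{\ksep}{{k^{\mathrm{sep}}}}
\newcommand{\kbar}{{\overline{k}}}

\title{Galois descent for gonality without uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
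We find the optimal bound, in terms of the geometric gonality alone, for the
degree of a field extension over which a curve attains that gonality. The base
field is arbitrary, and there may be infinitely many gonal maps. The only curves
excluded are certain covers of genus one curves, for which no bound exists.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a curve over a field $k$ is smooth, projective and geometrically
connected. The \emph{gonality} $\gamma(C)$ of a curve $C$ is the least degree of
a non-constant $k$-morphism $C\to\bP^1$. Allowing any genus zero curve as the
target gives the \emph{conic gonality} $\cgamma(C)$. The \emph{geometric
gonality} is $d=\gamma(C_\kbar)$, and the linear series $g^1_d$ on $C_\kbar$ are
the \emph{gonal pencils}.

We are interested in how far $k$ must be extended before the gonality drops to
$d$. For hyperelliptic curves a quadratic extension is enough. Ro\'e and Xarles
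generalized this fact, together with a parity criterion attributed to Mestre.

\begin{thm*}[Ro\'e--Xarles, {\cite[Theorem 1]{RX}}]
Let $C$ have genus $g$, and suppose that $C_\ksep$ has gonality $d$ and a unique
gonal map. Then $\cgamma(C)=d$, and $\gamma(C_L)=d$ for an extension $L/k$ of
degree at most $2$. One can take $L=k$ if $C$ has a divisor of odd degree or if
$g\equiv d\pmod 2$.
\end{thm*}

Our main result removes the uniqueness hypothesis. Put
$$
\kappa_d=\frac{(2d-2)!}{d!\,(d-1)!},\qquad
N(d)=\begin{cases}(d-2)\,\kappa_d&\text{if $d$ is even},\\
2(d-2)\,\kappa_d&\text{if $d$ is odd}.\end{cases}
$$
Thus $\kappa_d$ is a Catalan number, and $N(d)=4,10,84,168,1320$ for
$d=3,\dots,7$.

\begin{thm}\label{main}
Let $C$ be a curve of geometric gonality $d\ge3$ over an arbitrary field $k$.
\begin{enumerate}
\item Suppose that $C$ has no $k$-morphism of degree $d/2$ to a curve of genus
one, as is automatic for odd $d$. Then $\gamma(C_L)=d$ for an extension $L/k$
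with $[L:k]\le N(d)$.
\item Suppose instead that $C(k)\neq\emptyset$. Then $\gamma(C_L)=d$ for an
extension $L/k$ with $[L:k]\le\kappa_d$.
\end{enumerate}
\end{thm}

Neither bound can be lowered for any $d$, even for the conic gonality, and the
exception in (1) is necessary.

\begin{thm}\label{sharp}
Let $d\ge3$. In each of the following cases there exist a field $k$ and a curve
$C$ over $k$ of geometric gonality $d$ with the stated property.
\begin{enumerate}
\item $C$ covers no genus one curve over $k$, and $N(d)$ divides the degree of
every finite extension $L/k$ with $\cgamma(C_L)=d$.
\item $C(k)\ne\emptyset$, and $\kappa_d$ divides the degree of every such
extension.
\item For $d$ even and any given $n$, every extension with $\gamma(C_L)=d$ has
degree at least $n$.
\end{enumerate}
\end{thm}

Over an imperfect field, the extension in Theorem \ref{main} may have to be
inseparable: there is a genus $4$ curve in \cite{RX} whose gonality is $4$ over
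$\ksep$ and $3$ over $\kbar$.

\medskip

A map of curves is \emph{simple} if the corresponding extension of function
fields has no proper intermediate field. A simple gonal map is unique when
$g>(d-1)^2$ \cite[Theorem 2]{RX}, whereas our examples for Theorem \ref{sharp}
(1) and (2) have genus $2d-3$ and $2d-2$. The next result concerns the range in
between.

\begin{thm}\label{large}
Let $C$ be a curve of genus $g$ and geometric gonality $d\ge3$ over a field $k$
of characteristic $0$, with a simple gonal map over $\kbar$. If $g\ge d^2/\mu$
for a real number $\mu\ge1$, then $\gamma(C_L)=d$ for an extension $L/k$ with
$$[L:k]\le d^{\,24\mu(\log_2 8\mu)^2}.$$
\end{thm}

So the degree is polynomial in $d$ when $g$ is at least a fixed fraction of
$d^2$, and subexponential when $g/(d\log^3d)\to\infty$. We do not claim that this
exponent is optimal.

\medskip

The general tool for descent in the absence of uniqueness has been the tower
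theorem of Nguyen and Saito \cite{NS}. Poonen \cite[Theorem 2.5]{Po} deduced from
it that $\gamma(C)\le(d-1)^2$ if $k$ is perfect, $C(k)\ne\emptyset$ and $d\ge3$.
That result keeps the field and gives up the degree of the map; ours keep the
degree. Schicho, Schreyer and Weimann \cite{SSW} give an algorithm which finds a
gonal map, and a field of definition for it, on a given curve. Curves with
several gonal pencils have been studied by Accola \cite{Acc} and Coppens
\cite{Cop}, among others, and $\kappa_d$ is Castelnuovo's number of gonal pencils
on a general curve of genus $2d-2$.

The main case of Theorem \ref{main}, and the one responsible for $N(d)$, is that
of infinitely many gonal pencils. They then move in a curve, on which one has to
find a point of small degree. In section \ref{sec:degrees} we bound the degree of
this curve in the Jacobian. In section \ref{sec:descent} we obtain the point from
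a Chern class on a Brauer--Severi scheme over it. Theorem \ref{sharp} is proved in
section \ref{sec:k3}, by means of K3 surfaces, and Theorem \ref{large} in section
\ref{sec:large}.

\section{Degrees of families of pencils}\label{sec:degrees}

In this section $k$ is separably closed, so that $C(k)$ is infinite, and $C$ has
genus $g\ge2$. We write $C_b$ for the $b$-th symmetric power, $G_n$ for the
scheme $G^1_n(C)$ of pencils of degree $n$, and $\rho(n)=2n-g-2$. The class of the
theta divisor on $\Pic^n$, and its pullbacks, are denoted by $\theta$. Degrees of
zero-cycles are taken over $k$, so they count inseparable residue degrees. Let
$\cL$ be a Poincar\'e bundle on $C\times\Pic^n$, let $p$ be the second projection,
and put $\cL_P=\cL|_{\{P\}\times\Pic^n}$. We normalize $\cL$ so that one $\cL_P$
is trivial; all of them are then numerically trivial.

We recall the construction of these schemes (see \cite[IV.3, VII.4]{ACGH}, and
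\cite{KL} for the class formula in arbitrary characteristic). For $n>2g$, the
scheme $G_n$ is the Grassmann bundle of planes in $p_*\cL$, and is smooth of
dimension $\rho(n)$. Let $\cS$ be its tautological subbundle. Evaluation at $P$ is
a section $s_P$ of $\cS^*\otimes\cL_P$. Given distinct points $P_1,\dots,P_{n-e}$,
adding them as base points identifies $G_e$ with the zero scheme of the section
$(s_{P_j})$ of
$$\cE=\bigoplus_{j=1}^{n-e}\cS^*\otimes\cL_{P_j}.$$
If $e\le g+1$ and $\rho(e)\ge0$, the formula of Kempf and Kleiman--Laksov gives
\begin{equation}\label{class}
\int_{G_n}c_{\mathrm{top}}(\cE)\,\theta^{\rho(e)}
=\frac{g!}{(g-e+1)!\,(g-e+2)!}.
\end{equation}

\begin{prop}\label{degree}
Let $d\ge2$, and let $Y_1,\dots,Y_m$ be distinct irreducible components of $G_d$
of the same dimension $y$, with reduced structure. Suppose that the generic pencil
of each $Y_i$ is base-point-free.
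\begin{enumerate}
\item If $y=0$, then $\sum\deg Y_i\le\kappa_d$.
\item If $y=1$, then
$\displaystyle\sum\theta\cdot Y_i\le\frac{g}{g-2d+4}\,\kappa_{d-1}$.
\end{enumerate}
\end{prop}

The plan is to add moving base points to $Y_i$ until the family has the expected
dimension. For $y=0$ this happens in degree $g-d+2$, the degree that occurs in
Aprodu's linear growth condition \cite{Ap}. We assume no such condition, so the
new family may lie inside a larger one. We show that it is nevertheless a
distinguished variety in the sense of \cite[6.1]{Fu}. The other contributions to
\eqref{class} are controlled by an elementary variant of the positivity of cone
classes of Fulton and Lazarsfeld \cite{FL}.

\begin{lem}\label{positive}
Let $V$ be an integral closed subvariety of dimension $\rho(n)$ of the total space
of $\cE$, and let $0^![V]$ be its intersection with the zero section. Then
$\theta^{\rho(e)}\cdot0^![V]\ge0$.
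\end{lem}

\begin{proof}
Evaluation at $n+1$ distinct points embeds $\cS$ as a subbundle of a sum of
bundles $\cL_P$. Hence $\cE$ is a quotient of a direct sum $\bigoplus M_j$ of
numerically trivial line bundles. Since $0^!$ is the inverse of flat pullback, we
may replace $\cE$ by $\bigoplus M_j$ and $V$ by its preimage.

Now $0^!$ is the composite of the intersections with the Cartier divisors on which
the coordinate in $M_j$ vanishes. At each step, a subvariety $V'$ either meets the
divisor properly, and gives an effective cycle, or lies in it, and gives
$c_1(M_j)\cap[V']$. Terms of the second kind contribute $0$ to the final degree,
because $c_1(M_j)$ commutes with the remaining intersections. What is left is an
effective cycle on $G_n$, and $\theta$ is the pullback of an ample class.
\end{proof}

We also need a local invariant. Let $z$ be a closed point of a scheme $Z$ of
finite type over an algebraically closed field $\Omega$. Embed $Z$ near $z$ in a
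smooth variety $M$, with ideal $I$ in the local ring
$(\cO_{M,z},\mathfrak m)$. The fiber at $z$ of the normal cone of $Z$ is the
spectrum of $\Phi(I)=\bigoplus_j I^j/\mathfrak mI^j$. Put
$$\lambda(Z,z)=\dim M-\dim\Phi(I).$$
This does not depend on $M$. Indeed, after completion every embedding is obtained
from the minimal presentation of $\widehat\cO_{Z,z}$ by adjoining variables both
to the ring and to the ideal, and each of these adds one polynomial variable to
$\Phi(I)$. Since the normal cone has pure dimension $\dim M$, we have
$\lambda(Z,z)\le\dim_zZ$.

\begin{proof}[Proof of Proposition \ref{degree}]
Put $b=y-\rho(d)\ge0$ and $e=d+b$. Then $\rho(e)=y+b$ and $g-e+1=d-1-y$. Let
$T_i$ be the image of the map $Y_i\times C_b\to G_e$ that adds base points. Over
the base-point-free locus of $Y_i$ this map is a monomorphism, because the added
divisor is recovered, also in families, as the base scheme. So it is birational
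onto $T_i$, and the $T_i$ are distinct varieties of dimension $\rho(e)$.

We claim that $\lambda(G_{e,\Omega},z')=\rho(e)$ at a geometric point $z'$ over
the generic point of $T_i$. Take $q$ large, and let $(z,Q_1,\dots,Q_q)$ be an
$\Omega$-point over the generic point of $Y_i\times C^q$. At the point
$z+\sum Q_j$ of the smooth variety $G_{d+q,\Omega}$, the ideal $I$ of
$G_{d,\Omega}$ is generated by $2q$ functions, the two components of each
$s_{Q_j}$. Their classes generate the $\Omega$-algebra $\Phi(I)$, and
$$\dim\Phi(I)\ge\rho(d+q)-y=2q-b.$$
So $2q-b$ of these classes are algebraically independent. The $b$ omitted
functions belong to at most $b$ of the points. After renumbering, the components
of $s_{Q_{b+1}},\dots,s_{Q_q}$ are therefore algebraically independent in
$\Phi(I)$. They generate the ideal $I'$ of $G_{e,\Omega}$ at
$z'=z+Q_1+\dots+Q_b$, and the natural map $\Phi(I')\to\Phi(I)$ shows that they are
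independent in $\Phi(I')$. Hence
$$\lambda(G_{e,\Omega},z')=\rho(d+q)-2(q-b)=\rho(e).$$
Whatever the renumbering, $z'$ lies over the generic point of $T_i$. This proves
the claim.

Now embed $G_e$ in $G_n$ by means of $k$-rational points $P_j$, and let
$\mathfrak N\subset\cE$ be the normal cone. Its formation commutes with extension
of $k$. By the claim, its fiber over the generic point of $T_i$ has dimension
$\rho(n)-\rho(e)$, which is the rank of $\cE$. So $\cE|_{T_i}$ is a component of
$\mathfrak N$, and $0^![\cE|_{T_i}]=[T_i]$. On the other hand
$0^![\mathfrak N]=c_{\mathrm{top}}(\cE)\cap[G_n]$ by \cite[14.1]{Fu}. Formula
\eqref{class} and Lemma \ref{positive} give
\begin{equation}\label{sumT}
\sum_i\theta^{b+y}\cdot T_i\le\frac{g!}{(d-1-y)!\,(d-y)!}.
\end{equation}

To compute the left side, write $\theta=\theta_1+\dots+\theta_g$ in $\ell$-adic
cohomology, where $\theta_j$ is the product of the $j$-th pair in a symplectic
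basis of $H^1$. By Poincar\'e's formula, a product of $b$ distinct $\theta_j$ has
integral $1$ on $C_b$, and the remaining monomials in this basis have integral
$0$. Expanding the pullback of $\theta^{b+y}$ under addition we get, for
$y\le1$,
$$\theta^{b+y}\cdot T_i=(b+y)!\binom{g-y}{b}\,\theta^y\cdot Y_i.$$
For $y=0$ the coefficient is $g!/(2d-2)!$, and for $y=1$ it is
$(g-2d+4)(g-1)!/(2d-4)!$. Substituting in \eqref{sumT} gives both assertions.
\end{proof}

\section{Galois descent without uniqueness}\label{sec:descent}

Let now $k$ be arbitrary, and let $C$ have genus $g$ and geometric gonality
$d\ge3$. The Brill--Noether existence theorem gives $g\ge2d-3$; we put
$r=g-d+1\ge1$. Let $W\subset\Pic^d_{C/k}$ be the reduced locus of classes with
$h^0\ge2$. Every $g^1_d$ is complete and base-point-free, so over $\ksep$ the
scheme $G_d$ embeds in $\Pic^d$ with support $W$. A reduced component $Y$ of $W$
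stays reduced over $\ksep$, and Proposition \ref{degree} applies to its components
there. For a curve $Y\subset W$ put
$$\eps(Y)=\frac2d\,\theta\cdot Y>0.$$
Since $d\kappa_d=2(2d-3)\kappa_{d-1}$, the components of $W$ of dimension $0$ and
$1$ satisfy, respectively,
\begin{equation}\label{bounds}
\deg Y\le\kappa_d,\qquad
\eps(Y)\le\frac{g}{g-2d+4}\cdot\frac{\kappa_d}{2d-3}.
\end{equation}

The descent of a single pencil is the argument of \cite{RX}. We recall it in the
form that we need, writing $\omega$ for the canonical bundle.

\begin{lem}\label{conic}
Let $K$ be the residue field of a closed point of $W$. Then $\gamma(C_L)=d$ for an
extension $L/K$ of degree at most $2$. One can take $L=K$ if $C$ has a divisor of
odd degree or if $g\equiv d\pmod2$.
\end{lem}

\begin{proof}
The fiber of $C_d\to\Pic^d$ over the point is a genus zero curve $D$ over $K$, and
the universal divisor is the graph of a map $C_K\to D$ of degree $d$. The curve
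$D$ has a point of degree at most $2$, and it is $\bP^1$ if it has a divisor of
odd degree. Such a divisor on $C$ pushes forward to one on $D$. Finally, the
spaces $H^0(\omega(-\Delta))$ for $\Delta\in D$ form a vector bundle on $D$ which
is geometrically $\cO(-1)^r$. Its determinant has odd degree if $g\equiv d\pmod2$.
\end{proof}

Let $Y\subset W$ be reduced and closed. Over $\ksep$, or over $k$ if
$C(k)\neq\emptyset$, restrict $\cL$ to $C\times Y$ and put
$$E=p_*\cL,\qquad F=p_*(\omega\otimes\cL^{-1}).$$
These are vector bundles of ranks $2$ and $r$, compatible with base change. The
first assertion of the next lemma is a special case of the theorem of \cite{FHL}.

\begin{lem}\label{chern}
We have $\dim W\le1$. If $Y\subset W$ is a reduced curve, then $\deg E=-\eps(Y)$
and $\deg F=-(d-2)\eps(Y)/2$.
\end{lem}

\begin{proof}
We compute in $\ell$-adic cohomology over $\kbar$. Recall that
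$c_1(\cL)=d\eta+\delta$, where $\eta$ is the class of a point of $C$, and
$\delta\in H^1\otimes H^1$ satisfies $\delta^2=-2\eta\theta$; also
$c_1(Rp_*\cL)=-\theta$ (see \cite[VIII.2]{ACGH}). For any $Y$ the map $p^*E\to\cL$
is surjective, so
$$c_1(\cL)^2-c_1(E)c_1(\cL)+c_2(E)=0.$$
The K\"unneth components of this relation give $d\,c_1(E)=-2\theta$ and
$c_1(E)\delta=0$. Multiplying the latter by $\delta$ we find $\theta^2=0$ on $Y$,
so $\dim Y\le1$. The degree of $F$ follows from $R^1p_*\cL=F^*$, which gives
$c_1(E)+c_1(F)=-\theta$.
\end{proof}

\begin{prop}\label{point}
Let $Y$ be a one-dimensional component of $W$, and $\eps=\eps(Y)$. There is an
extension $L/k$ with $\gamma(C_L)=d$ and
$$[L:k]\le\begin{cases}
\eps&\text{if }C(k)\ne\emptyset,\\
(g-1)\eps/2&\text{if }g\not\equiv d\pmod2,\\
(g-1)\eps&\text{if }g\equiv d\pmod2.\end{cases}$$
\end{prop}

We shall use the following specialization principle. Let $X$ be proper over a
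regular local ring. If the generic fiber has a closed point of degree $n$, then
the closed fiber has one of degree at most $n$. For a discrete valuation ring,
extend the valuation and use the valuative criterion; the general case follows by
induction on the dimension.

\begin{proof}
Suppose first that $P\in C(k)$, and take $\cL$ over $k$ with $\cL_P$ trivial. The
kernel $E'$ of the surjection $E\to\cL_P$ is a line bundle of degree $-\eps$. Let
$m$ be the order of vanishing at $P$ of the section that spans its generic fiber.
Taking the $m$-th Taylor coefficient at $P$ gives a nonzero map $E'\to\cO_Y$,
whose zero scheme has degree $\eps$. Take for $L$ the residue field of one of its
points.

In general, let $X\subset C_{2g-2-d}$ be the scheme of effective divisors $\Delta$
with $\omega(-\Delta)\in Y$. It is defined over $k$, and $X(L)\ne\emptyset$
implies $\gamma(C_L)=d$. Over $\ksep$ it is the bundle of lines in $F$, so it is
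integral of dimension $r$. The subspaces $H^0(\omega(-\Delta))\subset H^0(\omega)$
form a rank two bundle $\cU$ on $X$, defined over $k$, whose dual is globally
generated. Over $\ksep$ we have $\cU=E\otimes\cO(-1)$. With $\xi=c_1(\cO(1))$ and
$\alpha=c_1(E^*)$, this gives
$$c_1(\cU^*)=2\xi+\alpha,\qquad c_2(\cU^*)=\xi^2+\alpha\xi,$$
and by Lemma \ref{chern}
$$\alpha^2=0,\qquad\alpha\xi^{r-1}=\eps,\qquad\xi^r=-\deg F=(d-2)\eps/2.$$
If $r$ is even, put $\cV=(\cU^*)^{\oplus r/2}$. Then
$$c_r(\cV)=\xi^r+\tfrac r2\,\alpha\xi^{r-1}=(g-1)\eps/2.$$
If $r$ is odd, put $\cV=(\cU^*)^{\oplus(r-1)/2}\oplus\det\cU^*$. Then
$$c_r(\cV)=2\xi^r+r\,\alpha\xi^{r-1}=(g-1)\eps.$$
In both cases $\cV$ is globally generated of rank $\dim X$. If $k$ is infinite, a
general section has finite zero scheme, so $c_r(\cV)$ is represented by an
effective zero-cycle. This cycle is nonzero, and any point of it provides $L$. If
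$k$ is finite, apply this over $k(t)$ and specialize.
\end{proof}

The last two bounds grow with $g$, so we need to limit the genus. For perfect $k$
the following is a form of the tower theorem \cite{NS}, \cite{Po}.

\begin{lem}\label{tower}
Suppose that $\dim W=1$ and that $C$ has no $k$-morphism of degree $d/2$ to a
genus one curve. Then there is a $k$-morphism $C\to C'$ of degree $d/d'$, where
$C'$ is a curve of geometric gonality $d'\ge3$ and genus $g'\le(d'-1)^2$. Moreover
$C'$ has infinitely many gonal pencils, and $\kbar(C')$ is generated by its
functions of degree $d'$.
\end{lem}

\begin{proof}
The functions of degree $d$ generate a subfield of $\kbar(C)$ which is stable
under $\operatorname{Aut}(\kbar/k)$. Let $\pi\colon C_\kbar\to C'$ be the
corresponding map of curves over $\kbar$. By \cite[Corollary 2.3]{Po}, it has
degree $d/d'$ for an integer $d'$ with $g'\le(d'-1)^2$. Clearly $C'$ has gonality
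$d'$, and its gonal pencils correspond to those of $C$. There are infinitely many,
so $g'\ge1$. It suffices to descend $\pi$ to $k$: the hypothesis then excludes
$g'=1$, and $g'\ge2$ forces $d'\ge3$.

A function of minimal degree over $\kbar$ is separable, so $\pi$ is separable and
the norm map between the Jacobians is smooth. The identity component $B$ of its
kernel is an abelian subvariety. It is defined over $\ksep$ by Chow's theorem
\cite[Corollary 3.21]{Con}, and then over $k$ by Galois invariance. Let $C''$ be
the image of $C$ in $\Pic^1_{C/k}/B$. Over $\kbar$, the map
$\Pic^1_C/B\to\Pic^1_{C'}$ is a Galois \'etale cover, and $C''$ is a component of
the preimage of $C'$. So $C''$ is a smooth curve over $k$, and $C''_\kbar\to C'$
is Galois and \'etale.

If $g'=1$, then $C''$ has genus one, so
$d\le2\deg(C\to C'')\le2\deg\pi=d$ and $C''_\kbar=C'$. If $g'\ge2$, the
automorphism scheme of $C''$ is finite \'etale. The group of $C''_\kbar\to C'$ is
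then defined over $\ksep$ and Galois stable, and the quotient by it is the
required model.
\end{proof}

\begin{lem}\label{eight}
If $d=4$, $g=8$ and $\dim W=1$, then the functions of degree $4$ do not generate
$\kbar(C)$.
\end{lem}

\begin{proof}
We work over $\kbar$, with additive notation for line bundles. Take $A_1\ne A_2$
in $W$. The base-point-free pencil trick gives $h^0(A_1+A_2)\ge4$, so
$M=\omega-A_1-A_2$ has degree $6$ and $h^0(M)\ge3$. There is no $g^2_5$, as it
would map $C$ birationally to a plane quintic. So $|M|$ is a base-point-free net.

If $h^0(M-A)=0$ for some $A\in W$, then $h^0(M+A)\ge6$, and $\omega-M-A$ has
degree $4$ and three independent sections, which is impossible. Hence each
$A\in W$ is $M-\Delta$ with $\Delta$ effective of degree $2$. As $W$ is infinite,
$|M|$ is not birational. As $d=4$, it must be a double cover of a smooth cubic. By
the Castelnuovo--Severi inequality, a function of degree $4$ not coming from this
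cubic would force $g\le5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $W$ is finite, both parts follow from \eqref{bounds} and Lemma \ref{conic},
since $2\kappa_d\le N(d)$. So suppose that $\dim W=1$. As $g\ge2d-3$, we have
$g/(g-2d+4)\le2d-3$. Thus every one-dimensional component $Y$ has
$\eps(Y)\le\kappa_d$, and Proposition \ref{point} proves (2).

For (1), note that $N(d')\le N(d)$ when $d'\ge3$ divides $d$. By Lemma
\ref{tower}, we may therefore assume that $2d-3\le g\le(d-1)^2$ and that the
functions of degree $d$ generate $\kbar(C)$. By \eqref{bounds},
\begin{equation}\label{phi}
(g-1)\eps(Y)\le\frac{\kappa_d}{2d-3}\,\varphi(g),\qquad
\varphi(x)=\frac{x(x-1)}{x-2d+4}.
\end{equation}
The function $\varphi$ is convex for $x>2d-4$, and
$$\varphi(2d-3)=\varphi\bigl((2d-4)^2\bigr)=(2d-3)(2d-4).$$
Since $(d-1)^2\le(2d-4)^2$, we get $(g-1)\eps(Y)\le2(d-2)\kappa_d$. By Proposition
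\ref{point}, this finishes the proof unless $d$ and $g$ are both even. In that
case either $g=2d-2$ or $2d\le g\le d(d-2)$.

Suppose that $g=2d-2$. The generic fiber of the universal deformation of $C$ over
$k[[t_1,\dots,t_{3g-3}]]$ has general moduli. By the Brill--Noether theorem (see
\cite{Os} for arbitrary characteristic), it has geometric gonality $d$ and
finitely many gonal pencils. So its locus $W$ has a point of degree at most
$\kappa_d$. By specialization the same holds for $C$, and Lemma \ref{conic} gives
$[L:k]\le\kappa_d$.

Suppose finally that $2d\le g\le d(d-2)$. Lemma \ref{eight} excludes $d=4$. For
$d\ge6$, both
$$\varphi(2d)=\frac{d(2d-1)}2\qquad\text{and}\qquad
\varphi\bigl(d(d-2)\bigr)=d^2-\frac d{d-2}$$
are less than $d^2$, and $d^2\le(2d-3)(d-2)$. By convexity and \eqref{phi},
$(g-1)\eps(Y)\le(d-2)\kappa_d$, and Proposition \ref{point} applies again.
\end{proof}

\section{Gonality and K3 surfaces}\label{sec:k3}

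Fix $d\ge3$, and put $s=d-2$ and $g=2d-3$. Let $S$ be a complex K3 surface with
$\Pic(S)=\bZ H$, where $H$ is ample and $H^2=4s$. Then $H$ is very ample, and the
smooth curves in $|H|$ have genus $g$. By Lazarsfeld's theorem \cite{Laz} they
have gonality $d$, and the general one satisfies the Petri condition. For such a
curve $G_d=W$ is smooth of dimension one, and \eqref{class} gives
\begin{equation}\label{generalW}
\theta\cdot W=d\kappa_d/2,\qquad\eps(W)=\kappa_d.
\end{equation}
We shall describe the union of these curves $W$ through the vector bundles of
\cite{Laz}. In even genus, the analogous description by a single Grassmannian is
used by Voisin \cite{V1}.

Consider the Mukai vector $v=(2,H,s)$. It is isotropic for the pairing
$\langle(a,l,c),(a',l',c')\rangle=l\cdot l'-ac'-a'c$. Since $H$ generates
$\Pic(S)$, semistable sheaves with vector $v$ are slope stable. They have
$c_2=\chi=d$. By Mukai \cite[Theorems 1.4 and 1.5]{Mu}, their moduli space
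$\widehat S$ is a K3 surface, and a quasi-universal family induces a Hodge
isometry
$$\vartheta\colon v^\perp/\bZ v\longrightarrow H^2(\widehat S,\bZ).$$
By the definition of $\vartheta$, if $\cE$ is a family of such bundles over a
smooth projective curve $T$, and $\mathbf w\in K(S)$ has vector $w\in v^\perp$,
then
\begin{equation}\label{mukai}
\deg_T\vartheta(w)=\pm\deg Rp_*(\cE^*\otimes\mathbf w),
\end{equation}
where $p\colon S\times T\to T$ is the projection. Modulo $v$, an algebraic class
in $v^\perp$ has the form $(a,0,c)$ with $2c=-as$. Hence $\Pic(\widehat S)$ is
generated by $\vartheta(w)$, where
$$w=(a,0,-as/2),\qquad a=\begin{cases}1&\text{if $d$ is even},\\
2&\text{if $d$ is odd}.\end{cases}$$

\begin{lem}\label{bundles}
Every $\cE\in\widehat S$ is locally free, with $h^0(\cE)=d$ and no higher
cohomology. Every two-dimensional subspace of $H^0(\cE)$ generates $\cE$
generically.
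\end{lem}

\begin{proof}
The Mukai vector of a stable sheaf has square at least $-2$. If $\cE$ were not
locally free, the vector of $\cE^{**}$ would have square at most $-4$. Stability
gives $h^2(\cE)=0$.

If $h^1(\cE)\ne0$, there is a non-split extension $0\to\cO_S\to\cE'\to\cE\to0$.
Its vector $(3,H,s+1)$ has square $-2s-6$, so $\cE'$ is not slope stable. Thus it
has a slope stable quotient $Q$ of slope at most $0$. Since
$\operatorname{Hom}(\cE,Q)=0$, the map $\cO_S\to Q$ is nonzero. By stability it is
an isomorphism, and the extension splits, a contradiction.

Finally, a rank one subsheaf with two independent sections has $c_1=mH$ with
$m\ge1$, and would destabilize $\cE$.
\end{proof}

A universal bundle exists \'etale locally on $\widehat S$, and is unique up to a
twist. So the pairs $(\cE,V)$, with $V\subset H^0(\cE)$ of dimension $2$, form a
smooth projective variety $\cG$, fibered in Grassmannians over $\widehat S$. The
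determinant of $V\otimes\cO_S\to\cE$ defines a morphism $\pi\colon\cG\to|H|$. The
bundle $\pi^*\cO(1)$ restricts to the Pl\"ucker bundle on each Grassmannian, so
\begin{equation}\label{picG}
\Pic(\cG)=\bZ\,\pi^*\cO(1)\oplus\bZ\,\vartheta(w).
\end{equation}

\begin{prop}\label{fiber}
For smooth $C\in|H|$ there is a natural bijective morphism $W\to\pi^{-1}(C)$. The
degree of $\vartheta(w)$ on a general fiber of $\pi$ is $\pm N(d)$.
\end{prop}

\begin{proof}
Define a bundle $\cE$ on $S\times W$ by
\begin{equation}\label{LM}
0\to\cE^*\to p^*E\to\cL\to0.
\end{equation}
For $A\in W$, the bundle $\cE_A$ has vector $v$, is generically generated by
$H^0(A)^*$, and satisfies $h^0(\cE_A^*)=0$. So any torsion-free quotient of rank
one has $c_1=mH$ with $m\ge1$, and $\cE_A$ is stable. We obtain a morphism
$A\mapsto(\cE_A,H^0(A)^*)$ from $W$ to $\pi^{-1}(C)$. Conversely, let $(\cE_0,V)$
lie over $C$. Since $C$ is smooth, the cokernel of $\cE_0^*\to V^*\otimes\cO_S$ is
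a line bundle $A$ on $C$, of degree $c_2(\cE_0)=d$. The space $V^*$ injects into
$H^0(A)$, and so equals it. The two constructions are mutually inverse.

A general fiber of $\pi$ is reduced, so the degree can be computed on $W$. Take
for $\mathbf w$ the sum of $a[\cO_S]$ and the appropriate multiple of the class of
a point outside $C$. Then $\chi(\mathbf w)=a(1-s/2)$. By \eqref{LM},
\eqref{generalW} and Lemma \ref{chern},
\begin{align*}
\deg Rp_*(\cE^*\otimes\mathbf w)&=\chi(\mathbf w)\deg E-a\deg Rp_*\cL\\
&=-a(1-s/2)\kappa_d+ad\kappa_d/2=a(d-2)\kappa_d.
\end{align*}
This is $N(d)$, and \eqref{mukai} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) Let $C$ be the generic member of $|H|$, over $k=\bC(|H|)$. It has geometric
gonality $d$. Since $H^1(S,\bQ)=0$, the monodromy acts irreducibly on the first
cohomology of the smooth members \cite[Theorem 3.27]{V2}. So $C$ covers no genus
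one curve over $k$. A map of degree $d$ from $C_L$ to a genus zero curve gives an
$L$-point of $W$, hence an $L$-point of the generic fiber of $\pi$. Its closure is
a prime divisor on $\cG$ whose degree over $|H|$ divides $[L:k]$. By \eqref{picG}
and Proposition \ref{fiber}, this degree is a multiple of $N(d)$.

(2) Let $C_0$ be the generic curve of genus $2d-2$, over the function field $k_0$
of the complex moduli space. It has geometric gonality $d$, and its $\kappa_d$
gonal pencils form a single Galois orbit \cite{EH}. This remains true over
$k=k_0(C_0)$, in which $k_0$ is algebraically closed, and over $k$ the curve has a
rational point.

(3) Let $d=2m$, and let $X$ be a genus one curve over $\bQ$ of index $nd$
\cite{Cl}. Let $C\to X$ be the cover obtained by taking an $m$-th root of a
function with sufficiently many simple zeros. Every intermediate cover other than
$X$ then has large genus. By the Castelnuovo--Severi inequality, every function of
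degree at most $d$ on $C_{\overline\bQ}$ comes from $X$, so $C$ has geometric
gonality $d$. If $\gamma(C_L)=d$ and $L/\bQ$ is finite, then $X$ has a
$\bQ$-rational divisor of degree $d[L:\bQ]$. Hence $[L:\bQ]\ge n$.
\end{proof}

\begin{rem}
The first two values of $N(d)$ can be seen directly. For $d=3$ the curve in (1) is
a plane quartic, whose gonal maps are the projections from its points; a line cuts
out four of these. For $d=4$ it is the base locus of a net of quadrics in $\bP^4$,
and the divisors of the gonal pencils are cut out by the planes in the singular
quadrics. A general point of $\bP^4$ lies on five singular quadrics of the net,
and on two planes in each, which gives $N(4)=10$.
\end{rem}

\section{Curves of large genus}\label{sec:large}

Here $k$ has characteristic $0$, and we write line bundles additively. We use
Castelnuovo's method of adding linear series, as in \cite{Acc} and \cite{RX}, to
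place all gonal pencils inside one series of small dimension.

\begin{lem}\label{dominate}
Under the hypotheses of Theorem \ref{large}, suppose that there is more than one
gonal pencil. Then $g<d^2$, and there is a line bundle $M$ on $C_\kbar$ such that
$h^0(M-A)>0$ for every $A\in W(\kbar)$, and
$$\deg M\le d^2,\qquad h^0(M)\le4\mu(\log_28\mu)^2.$$
\end{lem}

\begin{proof}
Let $A_1$ be a simple gonal pencil. Together with any other gonal pencil it maps
$C$ birationally onto its image in $\bP^1\times\bP^1$, so $g\le(d-1)^2$. As long
as possible, choose $A_{j+1}\in W(\kbar)$ with $h^0(A_1+\dots+A_j-A_{j+1})=0$. The
base-point-free pencil trick gives
$$2^j\le h^0(A_1+\dots+A_j)\le jd+1.$$
So the process stops at some $M=A_1+\dots+A_n$ with $2\le n\le d$, and then
$h^0(M-A)>0$ for all $A$.

The series $|M|$ is birational and $h=h^0(M)\ge2^n\ge4$. Castelnuovo's bound
\cite[III.2]{ACGH} gives
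$$g\le\frac{(nd)^2}{2(h-2)}\le\frac{(nd)^2}h.$$
With $x=\log_2h$ we get $2^x\le\mu x^2\le8\mu\,2^{x/2}$. Hence
$x\le2\log_28\mu$, and $h\le\mu x^2$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
If the gonal pencil is unique, Lemma \ref{conic} gives $[L:k]\le2$. Otherwise take
$M$ as in Lemma \ref{dominate}, and put $m=\deg M$ and $h=h^0(M)$. It suffices to
find $L$ with $[L:k]\le d^{6h}$.

We work over $\kbar$. For a point $[u:v]$ of
$\bP(H^0(M)^{\oplus2})=\bP^{2h-1}$, let $\Delta$ be the divisor of common zeros of
$u$ and $v$. Fix a line bundle $B$ of degree $m+2g-1$. Since
$H^1(B-M+\Delta)=0$, the image of
$$(u,v)\colon H^0(B)^{\oplus2}\to H^0(B+M)$$
is $H^0(B+M-\Delta)$, of codimension $\deg\Delta$. The target has dimension
$2m+g\le d^3$. So the locus $Z$ where $\deg\Delta\ge m-d$ is cut out by minors of
degree at most $d^3$. By the refined B\'ezout theorem \cite[Example 12.3.1]{Fu},
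the degrees of its irreducible components add up to at most $d^{6h-3}$.

On the open part of $Z$ where $u$ and $v$ are independent we have
$\deg\Delta=m-d$, and $[u:v]\mapsto M-\Delta$ is a morphism to $W_\kbar$. It is
surjective by the choice of $M$. If $W$ is finite, it therefore has at most
$d^{6h-3}$ geometric points, and we conclude by Lemma \ref{conic}.

Otherwise let $Y$ be a one-dimensional component of $W$. Its geometric components
$Y_i$ are dominated by distinct components $Z_i$ of $Z$. Let $T$ be the
normalization of a general linear curve section of $Z_i$. It maps onto $Y_i$, and
$\deg\cO_T(1)=\deg Z_i$. On $C\times T$, the tautological pair $u,v$ consists of
sections of $M\boxtimes\cO_T(1)$. Removing their common divisor, we obtain
sections of $\cL\otimes p^*R$ for a line bundle $R$ on $T$. Restriction to
$\{P\}\times T$ for a general $P$ shows that $\deg R\le\deg Z_i$. The two
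resulting sections of $E_T\otimes R$ are generically independent, so
$$\eps(Y_i)\le-\deg E_T\le2\deg R\le2\deg Z_i.$$
Thus $\eps(Y)\le2d^{6h-3}$. Since $g<d^2$, Proposition \ref{point} gives
$[L:k]\le d^{6h}$.
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[Acc]{Acc} R. D. M. Accola, \emph{On Castelnuovo's inequality for
algebraic curves. I}, Trans. Amer. Math. Soc. 251 (1979).

\bibitem[Ap]{Ap} M. Aprodu, \emph{Remarks on syzygies of $d$-gonal curves}, Math.
Res. Lett. 12 (2005).

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris,
\emph{Geometry of algebraic curves, I}, Springer, 1985.

\bibitem[Cl]{Cl} P. L. Clark, \emph{There are genus one curves of every index over
every number field}, J. Reine Angew. Math. 594 (2006).

\bibitem[Con]{Con} B. Conrad, \emph{Chow's $K/k$-image and $K/k$-trace, and the
Lang--N\'eron theorem}, Enseign. Math. 52 (2006).

\bibitem[Cop]{Cop} M. Coppens, \emph{The number of linear systems computing the
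gonality}, J. Korean Math. Soc. 37 (2000).

\bibitem[EH]{EH} D. Eisenbud, J. Harris, \emph{Irreducibility and monodromy of
some families of linear series}, Ann. Sci. \'Ecole Norm. Sup. 20 (1987).

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[FHL]{FHL} W. Fulton, J. Harris, R. Lazarsfeld, \emph{Excess linear series
on an algebraic curve}, Proc. Amer. Math. Soc. 92 (1984).

\bibitem[FL]{FL} W. Fulton, R. Lazarsfeld, \emph{Positive polynomials for ample
vector bundles}, Ann. of Math. 118 (1983).

\bibitem[KL]{KL} S. Kleiman, D. Laksov, \emph{Another proof of the existence of
special divisors}, Acta Math. 132 (1974).

\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Brill--Noether--Petri without
degenerations}, J. Differential Geom. 23 (1986).

\bibitem[Mu]{Mu} S. Mukai, \emph{On the moduli space of bundles on K3 surfaces,
I}, in Vector bundles on algebraic varieties (Bombay, 1984), Oxford Univ. Press,
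1987.

\bibitem[NS]{NS} K. V. Nguyen, M.-H. Saito, \emph{$d$-gonality of modular curves
and bounding torsions}, arXiv:alg-geom/9603024.

\bibitem[Os]{Os} B. Osserman, \emph{A simple characteristic-free proof of the
Brill--Noether theorem}, Bull. Braz. Math. Soc. 45 (2014).

\bibitem[Po]{Po} B. Poonen, \emph{Gonality of modular curves in characteristic
$p$}, Math. Res. Lett. 14 (2007).

\bibitem[RX]{RX} J. Ro\'e, X. Xarles, \emph{Galois descent for the gonality of
curves}, arXiv:1405.5991.

\bibitem[SSW]{SSW} J. Schicho, F.-O. Schreyer, M. Weimann, \emph{Computational
aspects of gonal maps and radical parametrization of curves}, arXiv:1304.2551.

\bibitem[V1]{V1} C. Voisin, \emph{Green's generic syzygy conjecture for curves of
even genus lying on a K3 surface}, J. Eur. Math. Soc. 4 (2002).

\bibitem[V2]{V2} C. Voisin, \emph{Hodge theory and complex algebraic geometry,
II}, Cambridge Univ. Press, 2003.

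\end{thebibliography}

\end{document}
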